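\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\an}{{\mathrm{an}}}
\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\title[Simultaneous embeddings and immersions]{Simultaneous embeddings and immersions of algebraic and tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

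\begin{document}

\begin{abstract}
We show that every smooth projective curve over a complete, algebraically closed, non-archimedean field has an embedding in $\PP^3$ with fully faithful tropicalization, and a nodal plane model with totally faithful tropicalization. A Mumford curve whose skeleton has largest valence $d$ has a smooth tropicalization in $\PP^n$ for $n=\max\{3,d-1\}$, which is optimal. This extends the embedding and immersion theorem of Cartwright, Dudzik, Manjunath, and Yao from metric graphs to algebraic curves. We also show that every trivalent tropical curve of genus $g$ with generic edge lengths has crossing number at least $2g^2/9-2g$, and that the constant $2/9$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective curve can be embedded in $\PP^3$ and is birational to a nodal curve in $\PP^2$. Cartwright, Dudzik, Manjunath, and Yao proved a combinatorial counterpart of these facts. An abstract tropical curve with $e$ edges and largest valence $d$ has a smooth embedding in $\RR^n$ for $n\geq\max\{3,d-1\}$, and if $d\leq3$, it has a planar immersion with $O(e^2)$ crossings~\cite[Thms.~1.1 and~1.2]{cdmy}. In this paper, we show that for any given algebraic curve, a single map achieves both the algebraic and the tropical statement.

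Let $K$ be an algebraically closed field, complete with respect to a non-trivial non-archimedean valuation. There is no restriction on its characteristic or residue characteristic. A map from a curve $X$ to $\PP^n$ determines an extended skeleton in the Berkovich space $X^\an$, with a ray for each point on a coordinate hyperplane. The tropicalization is fully faithful if it is an isometric copy of this entire graph and distinct rays have distinct ends.

\begin{thm}\label{thm:embedding}
Let $X$ be a smooth projective curve over $K$, and let $\Gamma$ be a finite skeleton of $X^\an$ with $e$ edges and largest valence $d$.
\begin{enumerate}
\item For every $n\geq3$, there is a closed embedding $X\to\PP^n$ with fully faithful tropicalization, whose extended skeleton contains $\Gamma$.
\item If $X$ is a Mumford curve and $n\geq\max\{3,d-1\}$, then the embedding can be chosen so that, in addition, its tropicalization is smooth and its degree is at most $c_n(e+1)$, where $c_n$ depends only on $n$.
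\end{enumerate}
\end{thm}

None of the hypotheses can be relaxed. The graph $\Gamma$ need not be planar, a smooth vertex in $\RR^n$ has valence at most $n+1$, and only Mumford curves have smooth tropicalizations~\cite[Thm.~A]{jell}.

The closest earlier results are due to Jell and to Gunn and Jell. Jell proved that Mumford curves have smooth tropicalizations in some toric variety~\cite{jell}. Gunn and Jell gave maps from Mumford curves of genus $g$ to $(\PP^1)^3$ with fully faithful tropicalization, and to $(\PP^1)^{2g+2}$ with smooth tropicalization~\cite{gunn-jell}. They point out that the best possible dimension for the latter would be $2g-1$. They also leave open whether curves other than Mumford curves have fully faithful tropicalizations at all. Theorem~\ref{thm:embedding}(1) answers this question. Since a minimal skeleton has $d\leq2g$ when $g\geq 2$, part~(2) attains the dimension $2g-1$. Faithful tropicalizations, which control a fixed finite skeleton but not the rays, were known for all curves~\cite{bpr16}, even in dimension~$3$~\cite{baker-rabinoff}.

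In the plane, we have the following.

\begin{thm}\label{thm:immersion}
With $X$ and $\Gamma$ as above, there is a birational morphism from $X$ onto a nodal curve $C\subset\PP^2$ with totally faithful tropicalization, whose extended skeleton contains $\Gamma$. If $X$ is a Mumford curve and $d\leq3$, then we can arrange that the tropicalization is an immersion of $\Gamma$ and that $\deg C\leq5e+2v$, where $v$ is the number of vertices of $\Gamma$. In particular, it then has $O(e^2)$ crossings.
\end{thm}

The realization theorems in \cite[Thm.~1.4]{cdmy} and \cite{cfpu} start from a graph with rational edge lengths and produce some curve with that skeleton. In Theorems~\ref{thm:embedding} and~\ref{thm:immersion}, the curve is prescribed.

We next consider how many crossings are needed. The \defi{tropical crossing number} of an abstract tropical curve is the least number of nodes, with multiplicity, in a planar immersion. It was shown in \cite[Cor.~3.7]{cdmy} that a generic chain of $g$ loops has crossing number at least $3g^2/32-O(g)$. We extend this to all trivalent graphs and find the best constant.

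\begin{thm}\label{thm:generic}
Let $g\geq2$.
\begin{enumerate}
\item A trivalent abstract tropical curve of genus $g$ whose $3g-3$ edge lengths are linearly independent over $\QQ$ has crossing number at least $\frac29g^2-2g$.
\item There is a trivalent graph of genus $g$ whose crossing number is at most $\frac29g^2+O(g)$ for a non-empty open set of edge lengths.
\end{enumerate}
\end{thm}

A plane model of least degree of a general algebraic curve of genus $g$ also has $\frac29g^2+O(g)$ nodes. One might therefore expect this many crossings to suffice for every tropical curve, but they do not.

\begin{thm}\label{thm:large}
For every even $g\geq4$, there is a planar trivalent graph of genus $g$ whose crossing number is at least $\frac{75}{128}g^2-3g$ for all edge lengths.
\end{thm}

Quadratic growth independent of the edge lengths was first shown by Cape and Morrison~\cite{cape-morrison}. We do not determine the leading constant of the largest crossing number in genus $g$.

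Section~\ref{sec:construction} constructs the tropical curves needed for Theorems~\ref{thm:embedding} and~\ref{thm:immersion}. Section~\ref{sec:crossing}, which does not depend on it, proves Theorems~\ref{thm:generic} and~\ref{thm:large}. In Section~\ref{sec:realizations}, we prove a lifting theorem for arbitrary curves and deduce Theorems~\ref{thm:embedding} and~\ref{thm:immersion}.

\section{Projective embeddings and immersions of tropical curves}\label{sec:construction}

We use the terminology of \cite[Sec.~2]{cdmy}. Lengths in $\RR^n$ are lattice lengths. A vertex is smooth if its primitive outgoing directions sum to zero and all but one of them form part of a lattice basis. A node in $\RR^2$ is a crossing of two edges, and its multiplicity is the absolute value of the determinant of their primitive directions. An immersion of $\Gamma$ is a plane curve with only smooth vertices and nodes which, once the nodes are separated, is isometric to a modification of $\Gamma$.

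Fix $n\geq2$. Let $N=\ZZ^{n+1}/\ZZ(1,\dots,1)$, and let $e_0,\dots,e_n$ be the images of the standard basis vectors. The coordinates $u^0,\dots,u^n$ of $u\in N$ are defined up to a common constant. Fix also a non-zero $\QQ$-subspace $\Lambda\subset\RR$, and a connected metric graph $\Gamma$ with $v$ vertices, $e$ edges, largest valence $d$, and lengths in $\Lambda$. Each vertex $x$ carries an integer $h(x)\geq0$, which will later be the genus of a residue curve. In this section, $g=\dim H_1(\Gamma,\QQ)+\sum_xh(x)$.

A modification $\Sigma$ of $\Gamma$ is obtained by subdividing edges and attaching trees, all of whose ends are infinite edges, which we call rays. We regard each tree as attached by a single edge, so several trees may be attached at one point.

\begin{defn}\label{def:map}
A \defi{projective tropical map} is a continuous map $\phi\colon\Sigma\to N_\RR$, affine on each edge with slope in $N$, such that the outgoing slopes at each vertex sum to zero and every ray has one of the slopes $e_0,\dots,e_n$. We require the finite edge lengths and the coordinates of the vertices to lie in $\Lambda$. Each $e_i$ is the slope of the same number of rays, and this number is the \defi{degree}. The slope of an attached tree is the slope of its first edge, which is the sum of the slopes of its rays.

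We call $\phi$ \defi{liftable} if the following conditions hold.
\begin{enumerate}
\item[(L1)] For each $i=1,\dots,n$, each edge of $\Gamma$ has an interior point at which the only attached tree is a ray of slope $e_i$.
\item[(L2)] Among the trees attached at a vertex $x$ of $\Gamma$, there are $3nh(x)$ whose slopes can be divided into $3h(x)$ bases of $N$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:construction}
There is a liftable projective tropical map $\phi\colon\Sigma\to N_\RR$ of degree $D\geq2g+1$, with primitive slopes and with all vertices of $\Sigma$ of valence at least $3$, which has the following properties.
\begin{enumerate}
\item If $n\geq3$, then $\phi$ is injective. If $n=2$, then $\phi$ is injective except over finitely many points, at each of which the interiors of exactly two edges cross.
\item If $h=0$ and $d\leq n+1$, then all vertices are smooth and $D\leq c_n(e+1)$. If moreover $n=2$, then $D\leq5e+2v$.
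\end{enumerate}
\end{prop}

As in \cite{cdmy}, we will bend each edge, add a ray at every bend, and put the result in general position. Here the rays are restricted to the directions $e_i$, so we first study the sequences of slopes that this allows.

\begin{defn}
A vector $u\in N$ is \defi{$i$-admissible} if $u,e_i$ is part of a basis of $N$. Equivalently, the differences among its coordinates other than $u^i$ have greatest common divisor $1$. A \defi{step of color $i$} passes from an $i$-admissible vector $u$ to $u-e_i$, and so lowers coordinate $i$. A \defi{walk} is a sequence $u_0,\dots,u_m$ obtained by $m\geq1$ steps.

A walk is \defi{twisted} if $u,e_i,e_j$ are linearly independent whenever a step of color $i$ ending at $u$ is followed by a step of color $j\neq i$. This means that the coordinates of $u$ other than $u^i$ and $u^j$ are not all equal. A \defi{block} is a run of consecutive terms which affinely span $N_\RR$.
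\end{defn}

The \defi{reverse} $-u_m,\dots,-u_0$ of a walk is again a walk. It has the same colors in the opposite order, and it is twisted if the original is.

\begin{lem}\label{lem:walk}
Let $n\geq3$, and let $u$ and $u'$ be $0$-admissible. Then there is a twisted walk from $u$ to $u'$ which uses every color and whose first and last steps have color $0$.
\end{lem}

\begin{proof}
The coordinates $u^1,\dots,u^n$ are not all equal. Since $n\geq3$, there is at most one whose omission leaves only equal ones. The same holds for $u'$. After renumbering, we may thus assume that the coordinates $1,\dots,n-1$ are not all equal for either vector. Choose $b,c$ in this range with $u^b\neq u^c$. Starting from $u$, we make three series of steps.
\begin{enumerate}
\item[(i)] Lower coordinate $0$, at least once, until it is smaller than all the others and its difference with $u^b$ is prime to $u^b-u^c$.
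\item[(ii)] Lower coordinate $n$ until it is one less than coordinate $0$.
\item[(iii)] Lower the coordinates $1,\dots,n-1$, in this order, until we reach the class of $z=(P,1,0,\dots,0,P-1)$. Here $P$ can be any sufficiently large integer.
\end{enumerate}
The steps in (i) are allowed by hypothesis, those in (ii) because of the coordinates $0,b,c$, and those in (iii) because of the coordinates $0,n$. The change of color from $0$ to $n$ is twisted because coordinates $b$ and $c$ differ. The change from $n$ to $1$ is twisted because coordinates $0$ and $2$ differ, and those within (iii) because coordinates $0$ and $n$ differ.

In the same way, we walk from $-u'$ to $(P,-1,0,\dots,0,P-1)$. The reverse of this walk goes from $z'=(-P,1,0,\dots,0,1-P)$ to $u'$. We join $z$ to $z'$ by lowering coordinate $0$ and then coordinate $n$, which is allowed because coordinates $1$ and $2$ differ by one. This creates changes of color from $n-1$ to $0$, from $0$ to $n$, and from $n$ to $n-1$. They are twisted because, at those moments, the pairs of coordinates $(1,n)$, $(1,2)$, and $(0,1)$ respectively differ.
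\end{proof}

\begin{lem}\label{lem:stars}
For each $n\geq2$, there is a family of finite subsets of $N$, which we call \defi{stars}, with the following properties.
\begin{enumerate}
\item[(a)] Each star consists of primitive, pairwise linearly independent vectors with sum zero. One of them, the \defi{basic star}, is the image of $\{e_0,\dots,e_n\}$ under an automorphism of $N$. There are stars containing arbitrarily many disjoint bases.
\item[(b)] If $t$ lies in a star, there is a walk from $t$ to some $e_i$.
\item[(c)] If $t$ and $t'$ lie in stars, there is a walk from $t$ to $-t'$ which uses each color at least three times, has $0$ in the interior of its convex hull, and contains four non-overlapping blocks.
\item[(d)] If $n\geq3$, these walks are twisted and their first and last steps have color $0$. Moreover, $t,t',e_0$ are linearly independent for distinct $t,t'$ in the same star.
\item[(e)] If $n=2$ and the stars are basic, the walks in (b) have one step and those in (c) have at most $19$.
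\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $n\geq3$. Choose an automorphism of $N$ taking the primitive vector $q=(0,1,\dots,n)$ to $e_0$, and let the basic star consist of the images $t_a$ of the $e_a$. Deleting one coordinate of $q$ leaves two consecutive integers, so each $t_a$ is $0$-admissible. Deleting two coordinates leaves distinct integers, so the $t_a$ are pairwise independent modulo $e_0$.

Choose $\mu\colon N\to\ZZ$ which vanishes on $e_0$ but on none of the $t_a$, and choose $w\in\ker\mu$ not proportional to $e_0$. The automorphisms $u\mapsto u+m\mu(u)w$, for $m\in\ZZ$, fix $e_0$. For each $a$, they take $t_a$ to vectors which are pairwise independent modulo $e_0$. We can therefore choose successively any number of images of the basic star so that all their vectors are pairwise independent modulo $e_0$. These unions are the stars.

For (b), apply Lemma~\ref{lem:walk} to $t$ and $e_1$. For (c), concatenate $n+2$ walks from that lemma, passing through $t,t_0,\dots,t_n,-t'$ in turn. The result is twisted. Each piece, without its first and last terms, still has steps of colors $1,\dots,n$, and so is a block. This proves (a)--(d).

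Now let $n=2$. For $M\geq1$, take as a star the set of all cyclic shifts of the vectors $(m,1,0)$ with $1\leq m\leq M$. These vectors are primitive and distinct, and they sum to zero. No two are opposite, since $-(m,1,0)=(0,m-1,m)$ is not among the shifts. The vectors $(m,1,0)$ and $(m+1,1,0)$ form a basis. The basic star is $\{-e_0,-e_1,-e_2\}$, obtained for $M=1$.

From any vector in a star, we reach some $-e_a$ by lowering the coordinate $m$ to $1$. From there we can follow the closed walk
\[
-e_0,\ \ e_2,\ e_2-e_1,\ -e_1,\ \ e_0,\ e_0-e_2,\ -e_2,\ \ e_1,\ e_1-e_0,\ -e_0,
\]
whose steps have colors $1,1,2,2,2,0,0,0,1$. One step along it gives (b). For (c), suppose that $t$ leads to $-e_a$ and $t'$ leads to $-e_b$. We get from $-e_a$ to $e_b$ by following the closed walk for $13$, $16$, or $19$ steps, and then from $e_b$ to $-t'$ by reversal. On the way we pass at least four triples of the form $e_i,\ e_i-e_j,\ -e_j$, and each of these is a block.
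\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
At each vertex $x$, choose a star and assign distinct vectors from it to the half-edges at $x$, so that $3h(x)$ disjoint bases are left over. In case (2), use the basic star. For each vector left over, attach an infinite edge at $x$, which we call a tail.

To an edge of $\Gamma$ whose ends were assigned $t$ and $t'$, we associate a walk $u_0,\dots,u_m$ as in Lemma~\ref{lem:stars}(c). To a tail we associate a walk as in (b). We divide the edge or tail into segments of slopes $u_0,\dots,u_m$, the last one being infinite in the case of a tail. At the bend between $u_{j-1}$ and $u_j$, we attach a ray of slope $u_{j-1}-u_j$. This defines the graph $\Sigma$ and its slopes. Every bend is a smooth vertex, adjacent edges have independent slopes, and (L1) and (L2) hold.

Each edge of $\Gamma$ carries at least $3(n+1)$ rays, and each tail carries at least two. Hence $D\geq3(e+\sum h(x))\geq3g$, and as $D\geq 1$, we get $D\geq2g+1$. In case (2), we use walks from a finite list depending only on $n$, so $D\leq c_n(e+1)$. If also $n=2$, there are $3v-2e$ tails, so $3D\leq19e+2(3v-2e)$.

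It remains to choose positions $p_x\in N_\RR$ for the vertices of $\Gamma$ and positive lengths $\ell_j$ for the bounded segments. For each edge $E$ of $\Gamma$, from $x$ to $y$, we need
\begin{equation}\label{eq:closing}
\sum_j\ell_ju_j=p_y-p_x,\qquad\sum_j\ell_j=\operatorname{length}(E).
\end{equation}
The set $\cP$ of solutions is an open subset of an affine space. It is non-empty, since we can take all $p_x=0$ and use that $0$ is interior to the convex hull of the $u_j$. The equations have rational coefficients and constant terms in $\Lambda$, so points with coordinates in $\Lambda$ are dense in $\cP$. It therefore suffices to show that (1) holds outside finitely many proper affine subspaces.

We first describe the deformations available. The edges of a block are its segments and the rays attached between them. Given up to three edges of $\Sigma$, we can choose on each edge of $\Gamma$ a block containing none of them. Deleting these blocks leaves a forest $F$, with one tree for each vertex of $\Gamma$. Because the slopes in a block affinely span $N_\RR$, we can always solve \eqref{eq:closing} for the lengths in the deleted blocks. Thus, within $\cP$, we may translate the trees of $F$ independently and vary the lengths of their bounded edges freely, by small amounts.

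Suppose that $n\geq3$. Adjacent edges meet only at their common vertex, so let $\sigma$ and $\sigma'$ be disjoint edges, with slopes $s$ and $s'$. Choose $F$ to contain both. The condition that the lines through $\phi(\sigma)$ and $\phi(\sigma')$ meet is affine linear on $\cP$. It does not hold identically if the two edges lie in different trees of $F$, since we can translate one tree. Nor does it if the path joining them in $F$ has an edge with slope outside the span of $s$ and $s'$, since we can vary the length of that edge.

In the remaining case, the slopes of $\sigma$, $\sigma'$, and the path all lie in a plane $\Pi$. If a vertex of $\Gamma$ were on the path, then so would be an adjacent bend, which has color $0$. Then $\Pi$ would contain $e_0$ and two vectors of a star, contrary to Lemma~\ref{lem:stars}(d). So the vertices of the path are consecutive bends of one walk. Since the walk is twisted, they all have the same color $i$. A suitable linear function vanishing on $e_i$ is then strictly increasing along the segments at these bends and constant on their rays. It separates $\phi(\sigma)$ from $\phi(\sigma')$. This proves (1) for $n\geq3$.

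Suppose that $n=2$. Let $x$ be a vertex of $\Sigma$ and $\sigma$ an edge not containing it. Choose $F$ to contain both. We can move $\phi(x)$ transversally relative to $\phi(\sigma)$, either by translating a tree, or by varying the length of the first edge on the path from $\sigma$ to $x$. So, generically, $\phi(x)$ is not on the line through $\phi(\sigma)$. It follows that disjoint edges can meet only transversally and in their interiors.

Finally, consider three disjoint edges with pairwise independent slopes, and choose $F$ to contain them. If one of them is alone in its tree, we translate that tree. Otherwise, they span a subtree with at most one branch point. Then one of the three, say $\sigma$, is an end edge of this subtree whose inner endpoint is not the branch point. Varying the length of the next edge moves $\sigma$ transversally relative to the other two. In either case, the three lines are generically not concurrent, which completes the proof of (1).
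\end{proof}

\begin{rmk}
For $\Lambda=\RR$ and $h=0$, Proposition~\ref{prop:construction} recovers Theorems~1.1 and~1.2 of \cite{cdmy}, with the additional property that all rays point in the standard directions. Infinite edges of $\Gamma$ can be truncated beforehand, since the tails restore them.
\end{rmk}

\section{Crossing numbers and moduli}\label{sec:crossing}

In this section, $\Gamma$ is a trivalent metric graph of genus $g\geq2$. Let $\phi\colon\Sigma\to\RR^2$ be an immersion of $\Gamma$, where $\Sigma$ is a modification of $\Gamma$. The rays may now have any direction. We may assume that $\Sigma$ is trivalent, and then any two slopes at a vertex form a basis of $\ZZ^2$.

Let $\Delta$ be the Newton polygon of the immersion. Its primitive boundary segments are the slopes of the rays, rotated by a right angle. So the number $b$ of lattice points on its boundary is the number of rays. Its lattice width $w$ is the minimum, over primitive $\lambda\colon\ZZ^2\to\ZZ$, of
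\[
w_\lambda=\frac12\sum_{\text{rays}}\lvert\lambda(\text{slope})\rvert.
\]
If $\Delta$ has $i$ interior lattice points, then the number of nodes, with multiplicity, is $i-g$~\cite[Prop.~3.2]{cdmy}.

The bound in \cite{cdmy} uses only the width of $\Delta$. We use its perimeter as well. The first estimate below is a form of Mikhalkin's dimension count~\cite{mikhalkin}, and the second is analogous to the bound on generic gonality in~\cite{cools-draisma}.

\begin{lem}\label{lem:moduli}
If the edge lengths of $\Gamma$ are linearly independent over $\QQ$, then $b\geq2g$ and $w\geq g/2$.
\end{lem}

\begin{proof}
Let $W$ be the vector space of all placements of the vertices of $\Sigma$ in $\RR^2$ for which each bounded edge is parallel to its given slope. To an oriented edge with slope $u$, assign the number $\det(u,p)$, where $p$ is any point on its line. The numbers on the outgoing edges at a vertex sum to zero, and they determine the position of that vertex. So $W$ embeds in the space of flows on a connected graph of genus $g$ with $b$ ends, which has dimension $g+b-1$.

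The edge lengths of $\Gamma$ define a linear map $W\to\RR^{3g-3}$. It is defined over $\QQ$ and vanishes on translations. Its image contains a vector lying on no rational hyperplane, so it is surjective. Hence $g+b-3\geq3g-3$.

Next, fix $\lambda$. If $\lambda\circ\phi$ is not affine on an edge of $\Gamma$, then some tree attached inside that edge has a ray on which $\lambda$ is non-zero. There are thus at most $2w_\lambda$ such edges. If $2w_\lambda<g$, the other edges contain a cycle. The slopes of $\lambda\circ\phi$ around it give an integral relation among the lengths, so they all vanish. This is impossible, because adjacent edges have independent slopes.
\end{proof}

Write $\Delta^{(1)}$ for the convex hull of the interior lattice points of $\Delta$, and define $\Delta^{(j)}$ by iteration. We use two known facts. If $\Delta$ has lattice width $w\geq4$, then $\Delta^{(1)}$ has lattice width at least $w-3$~\cite[Thm.~4]{castryck-cools}. If $\Delta^{(1)}$ is two-dimensional, then it has at least $b-9$ lattice points on its boundary~\cite[Sec.~3]{haase-schicho}.

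\begin{lem}\label{lem:polygon}
A lattice polygon with $b\geq2g$ and $w\geq g/2$ has $i\geq\frac29g^2-g$.
\end{lem}

\begin{proof}
Suppose first that $w\leq2g/3$. Choose coordinates so that the polygon lies between the lines $y=0$ and $y=w$, and meets them in segments of lengths $p,q\geq0$. Each intermediate horizontal line has at most two boundary points, so $b\leq p+q+2w$. The area is at least $(p+q)w/2\geq(b-2w)w/2$. By Pick's formula,
\[
i\geq\tfrac12b(w-1)-w^2+1>w(g-w)-g\geq\tfrac29g^2-g,
\]
where the last step uses $g/2\leq w\leq2g/3$.

Now suppose that $w>2g/3$. Put $t=2g/9$ and write $\lceil t\rceil-1=t-\theta$, with $0<\theta\leq1$. For $j\leq t-\theta$, the polygon $\Delta^{(j)}$ has width at least $w-3j>0$. So it is two-dimensional and has at least $2g-9j$ boundary points. These boundaries are disjoint, which gives
\[
i\geq\sum_{j=1}^{t-\theta}9(t-j)=\tfrac92(t^2-t+\theta-\theta^2)\geq\tfrac29g^2-g.\qedhere
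\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Part (1) follows from Lemmas~\ref{lem:moduli} and~\ref{lem:polygon}, since there are $i-g$ nodes.

For part (2), we build a curve from floors and vertical edges, in the manner of Brugall\'e and Mikhalkin~\cite{brugalle-mikhalkin}. Let $r=\lceil g/3\rceil+1$. The floors are $A_1,\dots,A_r,B_1,\dots,B_r$, from top to bottom. Each is the graph of a piecewise linear function on $\RR$ with slope $0$ on the far left. Its slope increases by $1$ where a vertical edge leaves it downward, and decreases by $1$ where one leaves it upward. The vertical edges are:
\begin{itemize}
\item a segment from $A_k$ to $B_k$ at $x=7k$, for $1\leq k\leq r$;
\item a segment from $A_k$ to $A_{k+1}$ at $x=7k+1$, for $1\leq k<r$;
\item segments from $B_k$ to $B_{k+1}$ at $x=7k+2$, $7k+4$, and $7k+6$, for $1\leq k<r$;
\item downward rays from $B_{k+1}$ at $x=7k+3$ and from $B_k$ at $x=7k+5$, for $1\leq k<r$.
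\end{itemize}
This graph has genus $3(r-1)$. We reduce the genus to $g$ by omitting, if necessary, one or both of the segments at $x=9$ and $x=13$.

Every floor other than $A_1,A_r,B_1,B_2,B_r$ now has slope $1$ on the far right. We arrange the same for these floors by attaching a bounded number of vertical rays, at distinct $x$-coordinates. We put them at $x<0$ on $A_1,B_1,B_2$, and at $x>7r$ on $A_r,B_r$. The floors can then be translated vertically so that they are disjoint and in the stated order.

The result is a nodal tropical curve. Its nodes are crossings of a floor with a vertical edge, and have multiplicity $1$. The segment at $x=7k$ crosses $r-1$ floors, and the two rays at $7k+3$ and $7k+5$ together cross $2(r-k)-1$. The other segments cross none. Including the extra rays, there are $2r^2+O(r)=\frac29g^2+O(g)$ nodes. Removing the attached trees leaves a trivalent metric graph $\Gamma$ of genus $g$.

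We must show that all edge lengths of $\Gamma$ can be varied independently. For $1\leq k<r$, consider the following paths of three segments, except those which use an omitted segment:
\begin{enumerate}
\item[(i)] along $A_k$ from $x=7k$ to $7k+1$, down to $A_{k+1}$, and on to $x=7k+7$;
\item[(ii)] down the segment at $x=7k+2$, and along $B_{k+1}$ to $x=7k+4$;
\item[(iii)] along $B_k$ from $x=7k+4$ to $7k+6$, and down to $B_{k+1}$.
\end{enumerate}
The slopes in (i) are $(1,0)$, $(0,-1)$, $(1,-1)$. Those in (ii) and (iii) are $(0,-1)$, $(1,s)$, $(1,s+1)$ for some $s$. In each case they are affinely independent. The third edge at each of the two inner vertices of a path leads to an attached tree, so the path lies inside an edge of $\Gamma$. There are $g$ paths, and deleting them together with these trees leaves a tree, held together by the segments at $x=7k$ and $x=7k+4$.

Now prescribe small changes in the edge lengths of $\Gamma$. On each edge containing none of the paths, we make the change on one of its segments. This determines the remaining tree up to translation. By affine independence, we can then choose the three lengths in each path so that it joins the correct endpoints and its edge of $\Gamma$ has the prescribed length. For small changes, the curve remains nodal with the same number of nodes.
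\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take a trivalent tree with $g/2$ leaves. Attach two new edges, which we call stems, at each leaf, and attach a loop at the free end of each stem. Consider an immersion of this graph, with any lengths, and fix a primitive $\lambda$.

For each loop, let $\nu$ be the sum of $\lvert\lambda(\text{slope})\rvert$ over the rays of all trees attached to the loop or its stem. We claim that $\nu\geq2$. The function $\lambda\circ\phi$ is not constant on the loop. After changing the sign of $\lambda$ if necessary, its maximum on the loop is not attained at the end of the stem. Take a maximal arc, possibly a point, on which the maximum is attained. Both slopes leaving this arc along the loop are at most $-1$. By balancing, the trees attached along the arc contribute at least $2$ to $\nu$.

Balancing also shows that $\nu$ has the same parity as the value of $\lambda$ on the initial slope of the stem. The initial slopes of two adjacent stems form a basis, so $\lambda$ is odd on at least one of them. Each pair of loops therefore contributes at least $5$ to $2w_\lambda$, and so $w\geq5g/4$.

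A polygon of lattice width $w>2$ has $i\geq\frac38(w-2)^2$. This is shown in the proof of \cite[Prop.~3.6]{cdmy}, using \cite{castryck-cools} and \cite{toth-makai}. Hence
\[
i-g\geq\tfrac38\bigl(\tfrac54g-2\bigr)^2-g\geq\tfrac{75}{128}g^2-3g.\qedhere
\]
\end{proof}

\section{Algebraic realizations on a given curve}\label{sec:realizations}

Let $R$, $\fm$, $k$, and $\Lambda$ be the valuation ring, maximal ideal, residue field, and value group of $K$. We refer to \cite{bpr13} for skeleta and semistable models. Each vertex $x$ of the skeleton $\Gamma$ has a smooth projective residue curve $C_x$ over $k$, and we let $h(x)$ be its genus. The number $g$ of Section~\ref{sec:construction} is then the genus of $X$, and $X$ is a Mumford curve exactly when $h=0$.

Let $f=(s_0:\dots:s_n)\colon X\to\PP^n$, and let $X^\circ$ be the open set where no $s_i$ vanishes. The valuations of the $s_i$ define a map $\trop f\colon(X^\circ)^\an\to N_\RR$. The \defi{extended skeleton} $\Sigma(f)$ is the set of points of $(X^\circ)^\an$ having no neighborhood in it isomorphic to an open disc. The map $\trop f$ factors through the retraction onto $\Sigma(f)$.

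\begin{defn}
Following \cite{jell}, the tropicalization is \defi{fully faithful} if $\trop f$ is injective on $\Sigma(f)$ with primitive slopes, and distinct rays have distinct limits in tropical projective space.

Suppose instead that $f$ is birational onto a nodal curve $C\subset\PP^2$. Following \cite[Def.~5.1]{cdmy}, the tropicalization is \defi{totally faithful} if $\trop f$ is injective on $\Sigma(f)$ with primitive slopes, except over finitely many tropical nodes, and the number of nodes of $C$ over each tropical node equals its multiplicity.
\end{defn}

\begin{thm}\label{thm:lifting}
Let $\Sigma$ be a modification of $\Gamma$, and let $\phi\colon\Sigma\to N_\RR$ be a liftable projective tropical map of degree $D$. Then there is a line bundle $L$ of degree $D$ on $X$, with sections $s_0,\dots,s_n$ whose zeros are simple and pairwise distinct, such that the following holds. The union of $\Gamma$ with the paths from $\Gamma$ to these zeros is isometric to $\Sigma$, by an isometry which is the identity on $\Gamma$ and carries $\trop f$ to $\phi$.
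\end{thm}

The use of the Jacobian to lift functions from a skeleton goes back to Baker and Rabinoff~\cite{baker-rabinoff}. For Mumford curves, Theorem~\ref{thm:lifting} can be deduced from Jell's refinement of their result~\cite[Thm.~3.2]{jell}, one coordinate at a time. At a vertex of positive genus, the trees must leave in distinct directions, so in general a tree carries zeros of several sections. We therefore solve for all coordinates at once, moving the zeros on each tree as a rigid cluster. The next lemma finds their reductions.

\begin{lem}\label{lem:jacobian}
Let $C$ be a smooth projective curve of genus $h\geq1$ over $k$, and let $C^\circ$ be a dense open subset. Suppose that $u_1,\dots,u_m\in\ZZ^n$ include $3h$ disjoint bases. Let $M_1,\dots,M_n$ be line bundles with $\deg M_i=-\sum_ju_{j,i}$. Then the morphism
\[
(C^\circ)^m\to\Jac(C)^n,\qquad(p_j)\mapsto\Bigl(M_i\bigl(\textstyle\sum_ju_{j,i}p_j\bigr)\Bigr)_{i=1}^n
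\]
vanishes and is smooth at some point with pairwise distinct coordinates.
\end{lem}

\begin{proof}
Fix distinct values for the $p_j$ not belonging to the $3h$ bases, and remove these points from $C^\circ$. Divide the bases into three groups of $h$. The morphism is then a sum $\Phi_1+\Phi_2+\Phi_3$, where $\Phi_\alpha\colon(C^\circ)^{nh}\to\Jac(C)^n$ depends only on the points of group $\alpha$.

The codifferential of $\Phi_\alpha$ sends regular differentials $(\omega_1,\dots,\omega_n)$ to $\bigl(\sum_iu_{j,i}\omega_i(p_j)\bigr)_j$. Choose $r_1,\dots,r_h\in C^\circ$ so that no non-zero regular differential vanishes at all of them, and put all $n$ points of the $l$th basis at $r_l$. A basis of $\ZZ^n$ gives a basis of $k^n$, so the codifferential is injective there. Thus $\Phi_\alpha$ is \'etale on a dense open set $U_\alpha$. We shrink $U_\alpha$ so that its points have distinct coordinates.

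Let $Z\subset U_1\times U_2\times U_3$ be the zero locus of $\Phi_1+\Phi_2+\Phi_3$. It is non-empty, since the $\Phi_\alpha(U_\alpha)$ are dense open sets, and the sum of two dense open subsets of an abelian variety is the whole variety. The projection from $Z$ to any two factors is \'etale, being a base change of the remaining $\Phi_\alpha$. So the locus where these two groups have no point in common is open and dense in $Z$. Any point in all three of these loci has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Add to the vertices of $\Gamma$ all points where trees are attached. Let $\cX$ be the corresponding semistable model over $R$~\cite[Sec.~4]{bpr13}, with special fiber $Y$. By (L1), $\Gamma$ now has no loops, so the components of $Y$ are the curves $C_x$. Let $C_x^\circ$ be the complement of the nodes in $C_x$.

Line bundles of degree zero on every component of the fibers are parametrized by a smooth group scheme $\cJ=\Pic^0_{\cX/R}$. Its special fiber $J$ is an extension
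\[
1\to H^1(\Gamma,\ZZ)\otimes\Gm\to J\to\prod_x\Jac(C_x)\to0;
\]
see \cite[Sec.~9.2 and Thm.~9.4/1]{blr}.

We identify $N$ with $\ZZ^n$ by the basis $e_1,\dots,e_n$, and write $\phi_1,\dots,\phi_n$ for the coordinates of $\phi$. Each $\phi_i|_\Gamma$ defines a Cartier divisor $V_i$ on $\cX$, supported on $Y$. Along $C_x^\circ$, it is given by a constant of valuation $\phi_i(x)$. At a node with local equation $\xi\eta=\pi$, it is given by a monomial $c\xi^a$ whose valuation along the corresponding edge is $\phi_i$. The degree of $\cO(V_i)$ on $C_x$ is the sum of the outgoing slopes of $\phi_i$ at $x$ along $\Gamma$.

For an attached tree $T$, let $x(T)$ be its point of attachment and $u_T$ its slope. By balancing, we have a morphism
\[
\Phi\colon\prod_TC_{x(T)}^\circ\to J^n,\qquad(p_T)\mapsto\Bigl(\cO(V_i)|_Y\otimes\cO_Y\bigl(\textstyle\sum_Tu_{T,i}\,p_T\bigr)\Bigr)_{i=1}^n.
\]
We first claim that $\Phi$ vanishes and is smooth at some point $p=(p_T)$ with distinct coordinates.

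The projection of $\Phi$ to $\Jac(C_x)^n$ depends only on the trees attached at $x$. When $h(x)>0$, condition (L2) and Lemma~\ref{lem:jacobian} let us choose their points so that this projection vanishes and is smooth. We choose the other $p_T$ to be distinct but otherwise arbitrary. Now $\Phi(p)$ lies in the torus $(H^1(\Gamma,\ZZ)\otimes\Gm)^n$.

By (L1), each original edge of $\Gamma$ has a vertex $y$ whose only tree is a ray of slope $e_i$, and $C_y^\circ\cong\Gm$. Multiplying the point chosen on $C_y^\circ$ by $c\in k^\times$ affects only the $i$th component of $\Phi$. It changes this component by the class of the cochain with value $c^{\pm1}$ on one edge at $y$ and value $1$ elsewhere. The map from integral $1$-cochains on the original graph to $H^1(\Gamma,\ZZ)$ is a split surjection. So these variables act through a smooth surjective homomorphism onto the torus. Using them, we can make $\Phi(p)=0$, and the differential of $\Phi$ at $p$ is then surjective. This proves the claim.

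We now lift $p$. For each $T$, choose an open neighborhood $U_T$ of $p_T$ in the smooth locus of $\cX$, meeting $Y$ only in $C^\circ_{x(T)}$. Choose it with an \'etale map $z_T\colon U_T\to\mathbb A^1_R$ vanishing at $p_T$. Then $z_T$ identifies the residue disc of $p_T$ with the open unit disc. Since $k$ is infinite and the lengths in $T$ lie in $\Lambda$, we can choose $a_\rho\in\fm$ for each ray $\rho$ of $T$ so that the paths from the Gauss point to the $a_\rho$ form a copy of $T$. The points $a_\rho+t$ have the same property, for every $t\in\fm$.

Let $W$ be the closed subscheme of $\prod_T\prod_{\rho\subset T}U_T$ consisting of the tuples $(P_\rho)$ for which $z_T(P_\rho)-a_\rho$ depends only on $T$. These common values make $W$ \'etale over an affine space over $R$, with one coordinate for each tree. Let $D_i$ be the sum of the $P_\rho$ over the rays of slope $e_i$, and define
\[
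\Psi\colon W\to\cJ^n,\qquad(P_\rho)\mapsto\bigl(\cO(V_i+D_i-D_0)\bigr)_{i=1}^n.
\]
The $a_\rho$ reduce to zero, so setting $P_\rho=p_T$ for $\rho\subset T$ defines a map $\prod_T(U_T)_k\to W_k$. This map is \'etale, as both sides are \'etale over the same affine space, and its composition with $\Psi$ is $\Phi$. Let $q$ be the image of $p$. Then $\Psi(q)=0$, and the special fiber of $\Psi$ is smooth at $q$. Since $W$ and $\cJ^n$ are smooth over $R$, the morphism $\Psi$ itself is smooth at $q$. By Hensel's lemma, $\Psi^{-1}(0)$ has an $R$-point through $q$.

This gives distinct points $P_\rho\in X(K)$ such that $D_0,\dots,D_n$ are linearly equivalent. By construction, $\Gamma$ and the paths to these points form a copy of $\Sigma$. Let $L=\cO_X(D_0)$, and let $s_i$ be a section with divisor $D_i$.

By the slope formula~\cite[Thm.~5.15]{bpr13}, the function $\val(s_i/s_0)$ on $\Sigma$ is piecewise affine, its outgoing slopes sum to zero at every point, and its slope along a ray is the order of $s_i/s_0$ at the end of that ray. The same is true of $\phi_i$. Their difference is harmonic and constant on the rays, so it is constant. The constant lies in $\Lambda$, and we remove it by rescaling $s_i$.
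\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:embedding} and~\ref{thm:immersion}]
Take $\phi$ from Proposition~\ref{prop:construction}, and take $L$ and $s_0,\dots,s_n$ from Theorem~\ref{thm:lifting}. Since $D\geq2g+1$, the bundle $L$ is very ample. By the classical results on general projections~\cite[IV.3.5 and IV.3.10]{hartshorne}, all tuples in a non-empty Zariski open subset of $H^0(X,L)^{n+1}$ define a closed embedding if $n\geq3$, and a birational map onto a nodal curve if $n=2$. Such a subset is dense in the topology given by the valuation.

We replace $(s_0,\dots,s_n)$ by a nearby tuple from this subset. The zeros are simple, so each moves within an arbitrarily small disc. This changes only the ends of the rays, and not the isometry type of the graph they span with $\Gamma$. By the last paragraph of the preceding proof, the conclusion of Theorem~\ref{thm:lifting} still holds after rescaling the sections. Every vertex of $\Sigma$ has valence at least $3$, so $\Sigma=\Sigma(f)$.

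If $n\geq3$, then $\trop f=\phi$ is injective on $\Sigma(f)$ with primitive slopes. Rays of different slopes end in different boundary strata. Two rays of the same slope $e_i$ with the same limit would lie on one line, and so would overlap. Thus the tropicalization is fully faithful. Together with Proposition~\ref{prop:construction}(2), this proves Theorem~\ref{thm:embedding}.

For $n=2$, it remains to count the nodes of $C$ over a crossing $q$ of $\phi$. The two preimages of $q$ in $\Sigma$ are $\Lambda$-rational interior points of edges. So the points of $X^\circ$ tropicalizing to $q$ form two circles, each isomorphic to $\{\lvert z\rvert=1\}$. After a monomial change of coordinates and a rescaling, we may assume that $q=0$ and that the two edges have slopes $(1,0)$ and $(a,m)$. Then $\lvert m\rvert$ is the multiplicity of $q$.

Call the new coordinates $\xi$ and $\eta$. On the first circle, $\xi$ reduces to a multiple of $z$, so it is an isomorphism onto the unit circle. The image of this circle is therefore a graph $\eta=F(\xi)$, where $F$ has non-zero constant reduction. By symmetry, $f$ is injective on the second circle too. There, the function $\eta-F(\xi)$ reduces to $cz^m-c'$ for some $c,c'\in k^\times$. By Weierstrass preparation, it has $\lvert m\rvert$ zeros, counted with multiplicity. These zeros correspond to the nodes of $C$ over $q$, and they are simple because the branches at a node are transverse. So the tropicalization is totally faithful.

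If $X$ is a Mumford curve and $d\leq3$, then Proposition~\ref{prop:construction}(2) shows that $\phi$ is an immersion of $\Gamma$ of degree $D\leq5e+2v$. By \cite[Prop.~3.2]{cdmy}, it has $\binom{D-1}{2}-g=O(e^2)$ nodes, counted with multiplicity.
\end{proof}

\end{document}
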